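\documentclass[reqno]{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title[Euler characteristics via concave functions]{Euler characteristics of collapsing\\Alexandrov spaces via concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Fujioka's formula, conjectured by Alesker, for the Euler characteristic of a collapsing Alexandrov space.
The proof describes the strata of the limit space in terms of maximum points of strictly concave functions.
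It uses neither fibration theorems nor canonical neighborhoods.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a dimension $n$ and a lower curvature bound $\kappa$.
We are concerned with the following question about Alexandrov spaces \cite{BGP}.

\begin{prob}\label{prob:main}
Let $X$ be a compact Alexandrov space of dimension $k\le n$, and let $M$ be an $n$-dimensional Alexandrov space at Gromov-Hausdorff distance less than $\mu$ from $X$, both with curvature $\ge\kappa$.
When $\mu$ is small, how is the topology of $M$ related to the singularities of $X$?
\end{prob}

Perelman-Petrunin \cite{PP:ext} stratified $X$ by the main parts $\mathring E$ of its primitive extremal subsets $E$.
We write $\mathcal E$ for the finite set of these subsets.
Alesker \cite{A:conj} conjectured that the limits of the intrinsic volumes of collapsing manifolds are weighted sums over the strata.
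For the Euler characteristic this was proved by Fujioka \cite{F:eu} in the form below.
Here $\chi$ and $\chi_c$ are computed from singular cohomology and its compactly supported version over any fixed field.
The other terms are explained in Section \ref{sec:pre}.

\begin{thm}[Fujioka]\label{thm:main}
Let $X$ and $M$ be as in Problem \ref{prob:main}.
For each $E\in\mathcal E$ choose any fiber data $(p_E,r_E)$ with $p_E\in\mathring E$, and let $F_E=\bar B(\hat p_E,r_E)$ be its regular fiber in $M$.
If $\mu$ is sufficiently small in terms of $n$, $\kappa$, $X$, and these data, then
\[\chi(M)=\sum_{E\in\mathcal E}\chi_c(\mathring E)\cdot\chi(F_E).\]
Moreover, any two choices of fiber data over $\mathring E$ give homotopy equivalent regular fibers once $\mu$ is sufficiently small.
\end{thm}

The purpose of this paper is to give a simpler proof.
The argument of \cite{F:eu}, the only earlier one that we know, is a spectral sequence computation on a good covering in the sense of Mitsuishi-Yamaguchi \cite{MY:good}.
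Its difficult input is the constancy of the fibers along each stratum, which comes from \cite[Lemma 5.11, Proposition 5.13]{F:good}.
Those results extend Perelman's Serre fibration theorem \cite{Per:col} to extremal subsets.
They rest on a reverse induction over regular maps, on canonical neighborhoods, and on the fibration theorem of \cite{Per:mor}, which in turn requires Siebenmann's deformation theory of homeomorphisms.
A retraction theorem from \cite{F:reg} is also used in \cite{F:eu}.

We use none of these results.
Let $U$ be a convex superlevel set of a strictly concave function built from distance functions.
Call a point of $U$ a \textit{center} if it maximizes \textit{some} strictly concave function of this kind on $\bar U$, not necessarily the one defining $U$.
Taking the minimum of the two functions, one sees that the lift of $U$ to $M$ is homotopy equivalent to the fiber over any center.
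Thus all centers of $U$ have the same fiber.
The new point is that the strata are exactly the classes of the equivalence relation generated by being centers of a common set (Proposition \ref{prop:str}).
This is a statement about $X$ alone, and it follows from the Baire category theorem and a minimization argument.
The formula is then obtained by inclusion-exclusion.

Several ideas are borrowed.
Computing on a lifted good covering is the method of \cite{F:good}, \cite{F:eu}.
Proving that a set of points with a given kind of fiber has extremal closure is Perelman's strategy, and Proposition \ref{prop:ext} takes the place of his criterion \cite[2.3]{Per:col} (cf.\ \cite[5.1]{F:good}).
The strictly concave functions are also his \cite{Per:mor}.
The distance from a small sphere was used to contract a ball to its center in \cite{MY:lip}.
Extremum points of convex combinations of functions are familiar from Kleiner's barycentric simplices \cite{Kl}.

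\step{Organization}
Section \ref{sec:pre} lists the definitions and the standard facts that we use.
Section \ref{sec:prf} contains the proof of Theorem \ref{thm:main}.
Appendix \ref{sec:A} proves two known lemmas in the exact form needed here.

\section{Preliminaries}\label{sec:pre}

We assume the basic comparison geometry of \cite{BGP} and \cite[Chapter 10]{BBI}.
As usual, $\Sigma_p$ is the space of directions, $T_p$ is the tangent cone, $\uparrow_p^q$ is the direction of a shortest path from $p$ to $q$, and $\tilde\angle$ is the comparison angle.
We may assume that $\kappa<0$.
We also assume that $X$ is not a point, since otherwise $F_X=M$ and there is nothing to prove.

A set is \textit{convex} if it contains all shortest paths between its points.
A function $f$ is \textit{$\lambda$-concave} on a set if $f(\gamma(t))-\lambda t^2/2$ is concave for every unit speed shortest path $\gamma$ in that set.
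It is \textit{strictly concave} if this holds for some $\lambda<0$.

\begin{dfn}
A function on a compact Alexandrov space is \textit{elementary} if it is obtained from functions $\dist_A^2$, with $A$ compact and nonempty, by finitely many sums, minima, and compositions $f\mapsto\varphi\circ f$ with smooth nondecreasing $\varphi:\mathbb R\to\mathbb R$.
\end{dfn}

For example, $\varphi\circ\dist_A$ is elementary if $\varphi$ is smooth, nondecreasing, and constant near $0$.
An elementary function is Lipschitz and $\lambda$-concave, with constants controlled by its formula, $\kappa$, and an upper diameter bound.

We place $X$ and $M$ in one metric space at Hausdorff distance less than $\mu$.
A \textit{lift} $\hat p$ or $\hat A$ of a point or compact set in $X$ is a point or compact set in $M$ that is $\mu$-close to it.
The lift $\hat f$ of an elementary function is given by the same formula with lifted sets; the formula is regarded as part of $f$.
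Then $\hat f$ converges uniformly to $f$ as $\mu\to0$.

We use the following facts about an elementary function $f$.
\begin{itemize}
\item[(G1)] (\cite[Sections 1.3, 2.1, 2.2]{Pet:semi})
At each point there is a gradient $\nabla_pf\in T_p$, characterized by $d_pf\le\langle\nabla_pf,\cdot\rangle$ and $d_pf(\nabla_pf)=|\nabla_pf|^2$.
It generates a flow $\Phi^t(x)$, $t\ge0$, continuous in $(t,x)$, along which $f$ has right derivative $|\nabla f|^2$.
\item[(G2)] (\cite[Lemma 1.3.4, Corollary 1.3.5]{Pet:semi})
The function $|\nabla f|$ is lower semicontinuous.
More generally, if $M_j\to X$ and $x_j\in M_j$ converges to $x$, then $|\nabla_xf|\le\liminf|\nabla_{x_j}\hat f|$.
\end{itemize}
A point $p$ is \textit{critical} for $f$ if $d_pf\le0$, that is, if $\nabla_pf=0$.
If $y=\Phi^t(x)\ne q$, the first variation formula and (G1) give
\begin{equation}\label{eq:var}
\frac{d^+}{dt}|q\,\Phi^t(x)|\le-\langle\nabla_yf,\uparrow_y^q\rangle\le-d_yf(\uparrow_y^q).
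\end{equation}

The function $\dist_p$ is \textit{regular} at $x\ne p$ if $x$ is not critical for it, or equivalently if $\tilde\angle pxw>\pi/2$ for some $w$.
This holds at all $x\ne p$ sufficiently close to $p$.

\begin{dfn}[\cite{F:eu}]
A pair $(p,r)$ with $p\in X$ and $r>0$ is \textit{fiber data} if $\dist_p$ is regular on $\bar B(p,r)\setminus\{p\}$.
Its \textit{regular fiber} is the closed ball $\bar B(\hat p,r)\subset M$.
\end{dfn}

A closed set $G$ is \textit{extremal} if, for each $q\notin G$, every local minimum point of $\dist_q|_G$ is critical for $\dist_q$.
This is equivalent to invariance under the gradient flows of all semiconcave functions \cite[Section 4.1]{Pet:semi}.
By \cite[Section 3]{PP:ext}, the extremal subsets of $X$ form a finite family closed under unions and intersections.
A nonempty extremal subset $E$ is \textit{primitive} if it is not the union of two smaller ones.
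Its \textit{main part} $\mathring E$ is obtained by deleting all smaller extremal subsets.
Thus $E\setminus\mathring E$ is extremal, and $p\in\mathring E$ exactly when $E$ is the smallest extremal subset containing $p$.
The main parts partition $X$ and are called the \textit{strata}.

The next two lemmas are known, and are proved in Appendix \ref{sec:A}.
The first is Perelman's construction \cite{Per:mor} (cf.\ \cite[Section 7]{Pet:semi}).
The second is a weak form of the usual isotopy lemma for distance functions.

\begin{lem}\label{lem:conc}
For any $p\in X$ and $\lambda>0$, there is a $1$-Lipschitz elementary function on $X$ that is $(-\lambda)$-concave near $p$.
\end{lem}

\begin{lem}\label{lem:ball}
Let $q\in M$ and $0<s\le r$.
If $\dist_q$ is regular on $\{s\le\dist_q\le r\}$, then the inclusion $\bar B(q,s)\subset\bar B(q,r)$ is a homotopy equivalence.
\end{lem}

Finally, we need three facts from topology.
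\begin{itemize}
\item[(T1)] An inclusion $A\subset B$ is a homotopy equivalence if the identity of $B$ can be deformed to a map into $A$ through maps of the pair $(B,A)$.
\item[(T2)] If $V_1,\dots,V_m$ is an open cover of $Y$ and all intersections $V_J=\bigcap_{\alpha\in J}V_\alpha$ have finite-dimensional total cohomology, then $\chi(Y)=\sum_{J\ne\emptyset}(-1)^{|J|-1}\chi(V_J)$.
This follows from the Mayer-Vietoris sequence by induction.
\item[(T3)] A finite-dimensional, locally contractible, compact metric space is a Euclidean neighborhood retract (ENR).
For compact ENRs $Y'\subset Y$ one has $H_c^*(Y\setminus Y')\cong H^*(Y,Y')$, and hence $\chi_c(Y\setminus Y')=\chi(Y)-\chi(Y')$.
See \cite[Sections IV.8, VIII.6]{D}.
\end{itemize}

\section{Proof}\label{sec:prf}

We first study centers, then identify the strata, and finally count.

\begin{dfn}
A \textit{cell} is a nonempty set $U=\{h>0\}\subset X$, where $h$ is an elementary function such that $\{h\ge0\}$ is convex and $h$ is strictly concave on it.
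Its lift is $\hat U=\{\hat h>0\}$.
A point $p\in U$ is a \textit{center} of $U$ if some elementary function that is strictly concave on $\bar U$ attains its maximum over $\bar U$ at $p$.
\end{dfn}

By concavity, $\bar U=\{h\ge0\}$.
An elementary function that is strictly concave on $\bar U$ has a unique maximum point over $\bar U$, and any critical point in $\bar U$ is this point.
A nonempty intersection of finitely many cells is a cell, defined by the minimum of their functions.

\begin{lem}\label{lem:baire}
Every nonempty closed set $N\subset X$ has a nonempty relatively open subset $N'$ with the following property.
Given $p\in N'$ and $\lambda>0$, there are arbitrarily small cells $U\ni p$ such that for each $y\in N\cap\bar U$ there is a $5$-Lipschitz elementary function $h_y$ that is $(-\lambda)$-concave on $\bar U$ and satisfies
\begin{equation}\label{eq:peak}
h_y(x)\le h_y(y)-|xy|\qquad(x\in\bar U).
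\end{equation}
In particular, all points of $N\cap U$ are centers of $U$.
\end{lem}

Taking $N=\{p\}$, we see that every point is a center of arbitrarily small cells.

\begin{proof}
Let $X_R$ be the set of $y\in X$ such that for every $x\in B(y,R)$ there is a point $a$ with
\[|ya|=R,\qquad|xa|\le R-|xy|/2.\]
It is closed, since $X$ is compact.
Each $y$ lies in $X_R$ for all small $R$.
Indeed, take finitely many unit speed shortest paths $\gamma_i$ from $y$ whose directions are $1/4$-dense in $\Sigma_y$.
If $R$ is small and $t=|xy|<R$, hinge comparison gives $|x\gamma_i(t)|\le t/2$ for some $i$, and we take $a=\gamma_i(R)$.
By the Baire category theorem, some $X_R$ with $1/R\in\mathbb N$ contains a nonempty relatively open subset $N'$ of $N$.

Choose a smooth $\varphi$, constant near $0$, with $0\le\varphi'\le1$ and $\varphi(s)=s$ for $s\ge R/2$.
For $y\in X_R$ put $\rho_y=\varphi\circ\dist_{X\setminus B(y,R)}$.
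These functions are elementary, $1$-Lipschitz, and $\lambda_0$-concave for some $\lambda_0>0$ independent of $y$.
They satisfy
\[\rho_y(y)=R,\qquad\rho_y(x)\le R-\tfrac12\min\{|xy|,R\}\quad(x\in X).\]
By Lemma \ref{lem:conc} there is a $1$-Lipschitz elementary $b$ that is $(-\lambda-4\lambda_0)$-concave near $p$.
Taking the minimum with a constant, we may assume $b\le b(p)+R$.
Set
\[h_y=4\rho_y+b.\]
All $h_y$ are $5$-Lipschitz and are $(-\lambda)$-concave on a common neighborhood of $p$.
The inequality in \eqref{eq:peak} holds whenever $|xy|\le R$, and $h_p\le h_p(p)-R$ outside $B(p,R)$.
Hence for small $\varepsilon>0$ the set $\{h_p\ge h_p(p)-\varepsilon\}$ lies in $\bar B(p,\varepsilon)$ and meets $N$ only in $N'$.
It is convex because $h_p$ is concave on $\bar B(p,2\varepsilon)$.
Thus $U=\{h_p>h_p(p)-\varepsilon\}$ is the required cell.
\end{proof}

\begin{lem}\label{lem:cen}
Let $p$ be a center of a cell $U$.
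\begin{enumerate}
\item For an extremal subset $G$ of $X$, the set $U\cap G$ is contractible if $p\in G$, and empty otherwise.
\item If $(p,r)$ is fiber data and $\mu$ is small, then $\hat U$ is homotopy equivalent to $\bar B(\hat p,r)$ and has finite-dimensional total cohomology.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ define $U$, and let $f$ be a function exhibiting $p$ as a center.
After adding a constant to $f$ and multiplying by a small positive number, we have $0<f<h(p)$ on $X$.
Put
\[g=\min\{h,f\}.\]
Then $\{g>0\}=U$ and $\{g\ge0\}=\bar U$, and $\{\hat g>0\}=\hat U$ for small $\mu$.
The function $g$ is $(-2c)$-concave on $\bar U$ for some $c>0$, and it attains its maximum at $p$.
Therefore
\begin{equation}\label{eq:reg}
d_xg(\uparrow_x^p)\ge c|px|\qquad(x\in\bar U\setminus\{p\}).
\end{equation}

(1) The flow $\Phi^t$ of $g$ fixes $p$ and preserves both $U$ and the closed set $G$.
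By \eqref{eq:var} and \eqref{eq:reg}, $|p\,\Phi^t(x)|\le e^{-ct}|px|$ on $U$.
So if $U\cap G$ is nonempty, it contains $p$, and $\Phi^t$, $t\in[0,\infty]$, contracts it to $p$.

Together with Lemma \ref{lem:baire} and (T3), this shows that every extremal subset of a compact Alexandrov space is an ENR.
In particular, $M$ is one.

(2) Choose successively $s\in(0,r]$, $a\in(0,g(p))$, and $s'\in(0,s)$ so that $\bar B(p,s)\subset U$, $\{g\ge a\}\subset B(p,s)$, and $\bar B(p,s')\subset\{g>a\}$.
For small $\mu$ we have
\[\bar B(\hat p,s')\subset\{\hat g>a\}\subset\bar B(\hat p,s)\subset\hat U.\]
By \eqref{eq:reg} and (G2), $|\nabla\hat g|$ has a positive lower bound on $\{0\le\hat g\le a\}$.
The flow of $\hat g$ therefore carries $\hat U$ into $\{\hat g>a\}$ in finite time, and $\{\hat g>a\}\subset\hat U$ is a homotopy equivalence by (T1).
By (G2) applied to $\dist_p^2$, the function $\dist_{\hat p}$ is regular on $\{s'\le\dist_{\hat p}\le r\}$.
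Hence $\bar B(\hat p,s')\subset\bar B(\hat p,s)\subset\bar B(\hat p,r)$ are homotopy equivalences by Lemma \ref{lem:ball}.
The middle inclusion in the display now has both a left and a right homotopy inverse.
So all three displayed inclusions are homotopy equivalences, and $\hat U\simeq\bar B(\hat p,r)$.

Finally, let $\pi:O\to M$ be a retraction from an open subset of Euclidean space.
Choose a finite polyhedron $P$ with $\bar B(\hat p,s)\subset P\subset\pi^{-1}(\hat U)$.
The homotopy equivalence $\bar B(\hat p,s)\subset\hat U$ factors through $P$, so the total cohomology is finite-dimensional.
\end{proof}

Write $p\sim q$ if there is a finite sequence of points from $p$ to $q$ in which any two consecutive points are centers of a common cell.
This is an equivalence relation on $X$.
The next proposition is the heart of the proof.

\begin{prop}\label{prop:ext}
The closure $S$ of any equivalence class $Z$ is extremal.
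\end{prop}

\begin{proof}
Call $p\in S$ \textit{bad} if there is an elementary function $f$ such that $f|_S$ has a local minimum at $p$ and $\nabla_pf\ne0$.
Since $\dist_q^2$ is elementary, it suffices to show that there are no bad points.
Suppose otherwise, and let $N$ be the closure of the set of bad points.
Then the set $N'$ of Lemma \ref{lem:baire} contains a bad point $p$.
Let $f$ be a corresponding function.
Adding $\dist_p^2$ to $f$, we make the local minimum strict.
We will find a cell around $p$ with one center outside $S$ and another in $Z$, which is absurd.

Put $v=\nabla_pf$.
There is $\xi\in\Sigma_p$ with $\langle v,\xi\rangle<0$.
Otherwise every $\dist_A^2$, and hence every elementary function, would have nonpositive derivative along $v$, whereas $d_pf(v)>0$.
Rescale $f$ so that $\langle v,\xi\rangle<-6$; in particular $|v|>6$.
Approximate $v$ by a vector $v'$ tangent to a shortest path, and let $w$ be an interior point of this path.
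The shortest path from $p$ to $w$ is unique, so a suitable positive multiple $u$ of $\dist_w^2$ has $d_pu=-\langle v',\cdot\rangle$.
If $v'$ is close enough to $v$, then (G1) gives
\begin{equation}\label{eq:u}
d_pu(\xi)>5,\qquad d_pu+d_pf\le1\ \text{ on }\Sigma_p.
\end{equation}

Take $\lambda>0$ such that $f$ and $u$ are $\lambda$-concave.
Lemma \ref{lem:baire} provides a cell $U\ni p$ and functions $h_y$, $y\in N\cap\bar U$, that are $(-3\lambda)$-concave on $\bar U$.
Using (G2), we take $U$ so small that
\begin{equation}\label{eq:f}
|\nabla f|>5\ \text{ on }\bar U,\qquad f>f(p)\ \text{ on }(S\cap\bar U)\setminus\{p\}.
\end{equation}

\step{Step 1: a center outside $S$}
For $t\in[0,1]$ the function $g_t=h_p+u+tf$ is $(-\lambda)$-concave on $\bar U$.
Its maximum point $p_t$ over $\bar U$ is unique, and hence continuous in $t$.
Since $-5\le d_ph_p\le-1$ on $\Sigma_p$, \eqref{eq:u} shows that $p$ is critical for $g_1$ but not for $g_0$.
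Thus $p_1=p\ne p_0$, and so $p_t\in U\setminus\{p\}$ for some $t<1$.
This point is a center of $U$.
Subtracting $g_t(p_t)>g_t(p)$ from $g_1(p_t)<g_1(p)$, we get $f(p_t)<f(p)$.
Hence $p_t\notin S$ by \eqref{eq:f}.

\step{Step 2: a center in $Z$}
By \eqref{eq:f} we can choose $x\in Z\cap U$ so close to $p$ that $f>f(x)$ on the compact set $S\cap\partial U$.
We claim that $x$ is a center of $U$.
If $x\in N$, this is part of Lemma \ref{lem:baire}, so assume $x\notin N$.
By \eqref{eq:peak}, each $y\in N\cap\bar U$ lies in the open set $\{h_y>h_y(x)\}$.
Choose $y_1,\dots,y_l$ such that the corresponding sets cover $N\cap\bar U$, and put
\[f_0=f-f(x),\qquad f_i=h_{y_i}-h_{y_i}(x)\quad(1\le i\le l).\]
By these choices,
\[C:=\{z\in S\cap\bar U\mid f_i(z)\le0\text{ for }0\le i\le l\}\subset U\setminus N.\]

For $j=1,2,\dots$, let $z_j$ minimize the elementary function $\sum_{i=0}^le^{jf_i}$ over $S\cap\bar U$.
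Comparison with its value at $x$ gives $f_i(z_j)\le j^{-1}\log(l+1)$ for all $i$.
Passing to a subsequence, we may assume that $z_j\to z\in C$ and that all $z_j$ lie in the open set $U\setminus N$.
Then $z_j$ is a local minimum point on $S$ and is not bad, so it is critical for $\sum_ie^{jf_i}$.
By the chain rule it is also critical for the convex combination
\[H_j=\sum_{i=0}^la_{ij}f_i,\qquad a_{ij}=\frac{e^{jf_i(z_j)}}{\sum_{m=0}^le^{jf_m(z_j)}}.\]
By \eqref{eq:f} there is $\eta\in\Sigma_{z_j}$ with $d_{z_j}f_0(\eta)>5$.
The other $f_i$ are $5$-Lipschitz, so
\[0\ge d_{z_j}H_j(\eta)\ge5a_{0j}-5(1-a_{0j}).\]
Thus $a_{0j}\le1/2$, and consequently $H_j$ is $(-\lambda)$-concave on $\bar U$.
Its critical point $z_j$ is therefore its maximum point over $\bar U$.

Along a further subsequence the coefficients converge.
The limit $H=\sum_ia_if_i$ is elementary, is $(-\lambda)$-concave on $\bar U$, and attains its maximum over $\bar U$ at $z$.
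But $z\in C$ gives $H(z)\le0=H(x)$.
Hence $x$ maximizes $H$ over $\bar U$, and $x$ is a center of $U$.

The two steps give $p_t\sim x\in Z$ and $p_t\notin S$, a contradiction.
\end{proof}

\begin{prop}\label{prop:str}
The equivalence classes of $\sim$ are the strata of $X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cen}(1), equivalent points belong to the same extremal subsets, and hence to the same stratum.
Conversely, let $E\in\mathcal E$.
Lemma \ref{lem:baire} with $N=E$ gives a cell $U$ such that $E\cap U$ is nonempty and lies in one class.
Let $Z$ be the class of any point of $\mathring E$.
Then $\bar Z$ is an extremal subset of $E$ meeting $\mathring E$, so $\bar Z=E$.
Hence $Z$ meets $E\cap U$, and it is the class containing $E\cap U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(p,r)$ and $(q,s)$ be fiber data with $p,q\in\mathring E$.
By Proposition \ref{prop:str}, $p$ and $q$ are joined by a finite sequence in which consecutive points are centers of a common cell.
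Choose fiber data at the intermediate points and apply Lemma \ref{lem:cen}(2) twice for each cell.
This gives $\bar B(\hat p,r)\simeq\bar B(\hat q,s)$ for small $\mu$, which is the last assertion of the theorem.

Now cover $X$ by cells $U_\alpha=\{h_\alpha>0\}$, $1\le\alpha\le m$.
For nonempty $J\subset\{1,\dots,m\}$ put $h_J=\min_{\alpha\in J}h_\alpha$ and $U_J=\{h_J>0\}$.
After subtracting a small positive constant from all $h_\alpha$, we still have a cover by cells, and $\max h_J\ne0$ for every $J$.
Let $\mathcal J$ be the set of $J$ with $\max h_J>0$.
For $J\in\mathcal J$, the set $U_J$ is a cell and the maximum point $q_J$ of $h_J$ is a center of it.
For any $Y\subset X$ put
\[\nu(Y)=\sum_{J\in\mathcal J,\ q_J\in Y}(-1)^{|J|-1}.\]

If $\mu$ is small, the sets $\hat U_\alpha$ cover $M$, and their intersection $\hat U_J$ is empty for $J\notin\mathcal J$.
Moreover, $\hat U_J\simeq F_E$ whenever $q_J\in\mathring E$, by Lemma \ref{lem:cen}(2) and the first paragraph.
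These are finitely many conditions on $\mu$, all determined by choices made in $X$.
By (T2),
\[\chi(M)=\sum_{J\in\mathcal J}(-1)^{|J|-1}\chi(\hat U_J)=\sum_{E\in\mathcal E}\nu(\mathring E)\cdot\chi(F_E).\]
For an extremal subset $G$ of $X$, Lemma \ref{lem:cen}(1) and (T2) applied to the cover $\{U_\alpha\cap G\}$ give $\chi(G)=\nu(G)$.
The sets $E$ and $E\setminus\mathring E$ are extremal, and hence compact ENRs.
Therefore (T3) yields
\[\nu(\mathring E)=\chi(E)-\chi(E\setminus\mathring E)=\chi_c(\mathring E).\qedhere\]
\end{proof}

\begin{rem}
All deformations in $M$ used in Lemmas \ref{lem:ball} and \ref{lem:cen} are composed of gradient flows, so they preserve any extremal subset $G$ of $M$.
Intersecting every set with $G$, we also recover the formula $\chi(G)=\sum_{E\in\mathcal E}\chi_c(\mathring E)\cdot\chi(F_E\cap G)$ noted in \cite{F:eu}.
\end{rem}

\appendix

\section{}\label{sec:A}

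Here we prove the two lemmas of Section \ref{sec:pre}.
No novelty is claimed for these arguments.

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Since $\Sigma_p$ has positive $(k-1)$-dimensional Hausdorff measure, there is $c>0$ such that for every small $\delta>0$ one can find $m\ge c\delta^{1-k}$ shortest paths from $p$ making pairwise angles greater than $\delta$.
Take points $a_1,\dots,a_m$ on them at a common small distance $\rho$ from $p$.
Then $\tilde\angle a_ixa_j>\delta$ for $i\ne j$ and all $x$ in a neighborhood $V\subset B(p,\rho/2)$ of $p$.
So the directions $\uparrow_x^{a_i}$ are $\delta$-separated.

For any $\eta\in\Sigma_x$, at most $C(k)\delta^{2-k}$ of these directions make an angle with $\eta$ that is within $\delta$ of $\pi/2$.
This is clear for $k=1$.
For $k\ge2$ it follows by counting in the unit sphere $S^{k-1}$, because there is a noncontracting map $\Sigma_x\to S^{k-1}$ preserving distances from $\eta$ (\cite[Section 10.6]{BBI}).
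Fix $\delta$ with $C(k)\delta<c$, so that at least one of the angles differs from $\pi/2$ by more than $\delta$.

Let $\gamma$ be a unit speed shortest path in $V$, and put $\ell_i(t)=|a_i\gamma(t)|$.
By the first variation formula, $\sum_i(\ell_i')^2\ge\sin^2\delta$ almost everywhere.
Also $\ell_i''\le\lambda_0$ in the sense of distributions, where $\lambda_0=\lambda_0(\kappa,\rho)>0$.
Given $L>0$, choose a smooth $\psi$, constant near $0$, with $0\le\psi'\le1$ everywhere and $\psi''\le-L$ near $\rho$.
The function $b=\frac1m\sum_i\psi\circ\dist_{a_i}$ is elementary and $1$-Lipschitz.
If $\gamma$ lies sufficiently close to $p$, then
\[(b\circ\gamma)''=\frac1m\sum_i\left(\psi'(\ell_i)\ell_i''+\psi''(\ell_i)(\ell_i')^2\right)\le\lambda_0-\frac Lm\sin^2\delta.\]
This is at most $-\lambda$ when $L$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Cover the compact set $A=\{s\le\dist_q\le r\}$ by balls $B(x_i,\varepsilon_i)$, $1\le i\le m$, for which there are points $w_i$ with $\tilde\angle qyw_i>\pi/2$ for all $y\in\bar B(x_i,\varepsilon_i)$.
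Let $f_i$ be a $1$-Lipschitz positive multiple of $\dist_{w_i}^2$, with flow $\Phi_i^t$.
On $\bar B(x_i,\varepsilon_i)$ we have $d_yf_i(\uparrow_y^q)>0$, so by \eqref{eq:var} the flow strictly decreases $\dist_q$ there.
For $t\in[0,1]$ put
\[\Psi_i^t(y)=\Phi_i^{t\max\{0,\,\varepsilon_i-|x_iy|\}}(y),\qquad\Psi^t=\Psi_m^t\circ\dots\circ\Psi_1^t.\]
The flow $\Phi_i^t$ has speed at most $1$, so $\Psi_i^t$ moves points only within $\bar B(x_i,\varepsilon_i)$.
Hence $\Psi^t$ is a homotopy from the identity that never increases $\dist_q$.
For $y\in A$, looking at the first $i$ with $y\in B(x_i,\varepsilon_i)$, we see that $|q\,\Psi^1(y)|<|qy|$.
By compactness the decrease is uniform on $A$.
Some iterate of $\Psi^1$ therefore maps $\bar B(q,r)$ into $\bar B(q,s)$.
The same iterate of $\Psi^t$ preserves both balls, and (T1) applies.
\end{proof}

\end{document}
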